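\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\ii{\mathrm{i}}
\def\tH{\widetilde H}
\def\tS{\widetilde S}
\def\bH{\overline H}
\def\hF{\widehat F}
\def\hz{\widehat\zeta}
\def\dist{\operatorname{dist}}

\title{Local limit theorems for generalized $T,T^{-1}$ transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{local limit theorem; $T,T^{-1}$ transformation; random walk in random scenery; partial hyperbolicity; infinite measure; ergodicity; local time}

\begin{document}

\begin{abstract}
We consider skew products with a hyperbolic base, a centered cocycle, and an $\RR^d$-action in the fibre which is exponentially mixing of all orders. Their ergodic sums are known to converge in distribution, with normalization $n^{3/4}$ if $d=1$, $\sqrt{n\log n}$ if $d=2$ and $\sqrt n$ if $d\ge3$. We prove the corresponding multitime mixing local limit theorem for every $d$. The fibre need not be hyperbolic, and no aperiodicity is required of the observable. We deduce that a nondegenerate $\RR^q$-extension is conservative and ergodic exactly when $q=1$, or $q=2$ and $d\ge 2$. For $q=1$ we identify the limit law of its Birkhoff sums; when $d=1$ it is the local time of the Kesten--Spitzer process.
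\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model and some earlier results}
Let $(X,\sigma)$ be a topologically mixing two-sided subshift of finite type and let $\mu$ be the Gibbs measure of a H\"older potential. Let $\tau:X\to\RR^d$ be H\"older. We assume that $\mu(\tau)=0$ and that $\tau$ is aperiodic: for $\lambda\in\RR^d\setminus\{0\}$, the function $e^{\ii\lambda\cdot\tau}$ is not cohomologous to a constant. For $n\ge0$ we write $\tau_n:=\sum_{l=0}^{n-1}\tau\circ\sigma^l$ and $\tau_{-n}:=-\tau_n\circ\sigma^{-n}$.

Let $(G_t)_{t\in\RR^d}$ be an action on a compact connected metric space $Y$, preserving a probability measure $\nu$ of full support, and such that
\begin{equation}\label{Lip}
\dist(G_ty,G_sy')\le C\big(e^{C|t|}\dist(y,y')+|t-s|\big).
\end{equation}
We assume that the action is exponentially mixing of all orders: for all $\beta\in(0,1]$ and $k\ge2$ there are $C,c>0$ such that
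\begin{equation}\label{MEM}
\Big|\nu\Big(\prod_{j=1}^k\phi_j\circ G_{t_j}\Big)-\prod_{j=1}^k\nu(\phi_j)\Big|\le Ce^{-c\min_{i\ne j}|t_i-t_j|}\prod_{j=1}^k\|\phi_j\|_\beta ,
\end{equation}
where $\|\cdot\|_\beta$ is the $\beta$-H\"older norm. The \emph{generalized $T,T^{-1}$ transformation} is the map
\[
F(x,y):=(\sigma x,G_{\tau(x)}y)
\]
of $\Omega:=X\times Y$. It preserves $\zeta:=\mu\otimes\nu$. Given a H\"older function $H:\Omega\to\RR^q$ with $\zeta(H)=0$, we study
\begin{equation}\label{Sn}
S_n(x,y):=\sum_{l=0}^{n-1}H(F^l(x,y))=\sum_{l=0}^{n-1}H\big(\sigma^lx,G_{\tau_l(x)}y\big).
\end{equation}
Through Markov partitions, the base may be any mixing Anosov diffeomorphism with a Gibbs measure. The fibre may be the geodesic flow of a compact hyperbolic surface, or the Weyl chamber flow on a compact quotient of $SL_{d+1}(\RR)$, see \cite{BEG}. The class thus contains smooth volume preserving partially hyperbolic diffeomorphisms. Following Kalikow \cite{Kalikow} and Rudolph \cite{Rudolph}, such maps have become a standard source of $K$-systems that are not Bernoulli, and of smooth systems with unusual statistical behaviour \cite{DDKN2}. Their correlations typically decay only like $n^{-d/2}$ \cite{DDKN1}.

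Formula \eqref{Sn} is a deterministic version of a random walk in random scenery: the walk is $(\tau_l)_l$ and the scenery is the orbit of $y$. The natural normalization is
\[
a_n:=n^{3/4}\ \text{ if }d=1,\qquad a_n:=\sqrt{n\log (n+1)}\ \text{ if }d=2,\qquad a_n:=\sqrt n\ \text{ if }d\ge3,
\]
with the convention $a_0:=a_1$. For independent steps and independent scenery, convergence in distribution is due to Kesten and Spitzer \cite{KS}, Borodin \cite{Borodin} and Bolthausen \cite{Bolthausen}. The local limit theorem was obtained much later, by Castell, Guillotin-Plantard, P\`ene and Schapira \cite{CGPS1} and, for planar walks, in \cite{CGP}. For $d=1$, a multitime version is proved in \cite{CGPS2}. P\`ene \cite{Pene} then showed that the associated $\ZZ$-extension is ergodic and that its Birkhoff sums, divided by $n^{1/4}$, converge in distribution to a multiple of the local time of the Kesten--Spitzer process.

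Convergence in distribution has been extended to dependent sceneries (see e.g.\ \cite{GP}) and to the sums \eqref{Sn}. The case $d=1$ was treated by Le Borgne \cite{LeBorgne}. Dolgopyat, Dong, Kanigowski and N\'andori treated $d\ge3$ in \cite{DDKN1,DDKN2} and $d\in\{1,2\}$, for a large class of bases, in \cite{DDKN3}.

To our knowledge, the local limit theorem for \eqref{Sn} has remained open in every dimension. The proofs in \cite{CGPS1,CGP,CGPS2} write the characteristic function as a product over the sites of the scenery, which requires independence. Local limit theorems for hyperbolic systems \cite{GH} and for other skew products \cite{Gouezel1,Hafouta,CF} rest on spectral estimates for transfer operators, and have Gaussian limits with normalization $\sqrt n$. Here slow mixing rules out a spectral gap, and nothing is known about the fibre beyond \eqref{Lip} and \eqref{MEM}.

\subsection{Main results}
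We set
\[
H_0(x):=\int H(x,y)\,d\nu(y),\qquad \tH:=H-H_0,\qquad \bH(y):=\int H(x,y)\,d\mu(x),
\]
and we write $\tS_n$ for the ergodic sums of $\tH$. Define the symmetric $q\times q$ matrix
\[
\Sigma:=\int_{\RR^d}\nu\big(\bH\otimes\bH\circ G_t\big)\,dt\quad\text{if }d\le2,\qquad
\Sigma:=\sum_{n\in\ZZ}\zeta\big(\tH\otimes\tH\circ F^n\big)\quad\text{if }d\ge3 .
\]
We say that $H$ is \emph{nondegenerate} if $\Sigma$ is positive definite.

Let $B$ be the Brownian motion which is the limit of $(\tau_{\lfloor nt\rfloor}/\sqrt n)_t$, and let $\mathfrak g$ be the density of $B_1$. The limit process $Z$ of the ergodic sums is the following.
\begin{itemize}
\item If $d=1$, it is the Kesten--Spitzer process $Z_t=\int_\RR L_t(s)\,dW_s$. Here $L$ is the local time of $B$, and $W$ is an independent two-sided Brownian motion with covariance $\Sigma$.
\item If $d=2$, it is a Brownian motion with covariance $2\mathfrak g(0)\Sigma$.
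\item If $d\ge3$, it is a Brownian motion with covariance $\Sigma+\Sigma_0$, where $\Sigma_0$ is the asymptotic covariance of $H_0$.
\end{itemize}
Thus, for $d\le2$, nondegeneracy only says that $Z_1$ does not lie in a hyperplane.

Our first result bounds the characteristic functions over the whole range of frequencies between $1/a_n$ and a constant.

\begin{thm}\label{Fourier}
Assume that $H$ is nondegenerate. Let $k\ge1$, $K,p>0$, and let $A_0,\dots,A_k$ be H\"older functions on $\Omega$. There exists $C>0$ such that, for all integers $0=n_0\le n_1\le\dots\le n_k$ and all $\xi_1,\dots,\xi_k\in\RR^q$ of norm at most $K$, the inequality
\begin{equation}\label{decay}
\Big|\zeta\Big(\prod_{i=0}^kA_i\circ F^{n_i}\ \prod_{i=1}^k e^{\ii\xi_i\cdot(S_{n_i}-S_{n_{i-1}})}\Big)\Big|\le C\big(1+a_{n_j-n_{j-1}}|\xi_j|\big)^{-p}
\end{equation}
holds for $j=1$, for $j=k$, and for every $j$ such that $n_j-n_{j-1}\ge\log^3(n_k+1)$.
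\end{thm}

Let us outline the proof. Given $\xi$, we choose $r$ with $a_r|\xi|$ of order one, and we resample $r$ consecutive coordinates of $x$ twice. Because the action is abelian, the three resulting sequences generate a hexagon whose sides are alternately stable and unstable, which closes exactly, and whose vertices all have law $\zeta$. The sum $\Phi_r$ of $H$ around this hexagon has size $a_r$. Hence a function cannot be almost invariant under both twisted holonomies, unless it is concentrated where the scenery makes $e^{\ii\xi\cdot\Phi_r}$ close to $1$. By \eqref{MEM}, a walk of length $m\gg r$ escapes such places, except for a proportion $O((r/m)^p)$ of sceneries. This gives a contraction in $L^2$ up to a small additive error, which we iterate.

Sums along stable--unstable cycles are the periodic cycle functionals of Katok and Kononenko \cite{KK}, and their use in estimating oscillatory integrals is familiar from the work of Dolgopyat \cite{Dolgopyat}. Local modifications of the walk are already used in \cite{CGPS1} to treat large frequencies. The point here is to run a cycle argument at every scale $r$, which produces the anomalous normalization in \eqref{decay}.

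Our main result is the following multitime mixing local limit theorem.

\begin{thm}\label{LLT}
Assume that $H$ is nondegenerate, and let $0<t_1<\dots<t_k$. Then $(Z_{t_1},\dots,Z_{t_k})$ has a smooth density $\mathfrak p$, with $\mathfrak p(0)>0$. Let $n_0=0$ and let $n_j=n_j(n)$ be integers with $n_j/n\to t_j$. For all continuous $A_0,\dots,A_k:\Omega\to\RR$ and every $\phi\in C_c(\RR^{qk})$,
\[
a_n^{qk}\,\zeta\Big(\prod_{j=0}^kA_j\circ F^{n_j}\ \phi\big((S_{n_1},\dots,S_{n_k})-s\big)\Big)=\mathfrak p\Big(\frac s{a_n}\Big)\prod_{j=0}^k\zeta(A_j)\int\phi\ +o(1)
\]
as $n\to\infty$, uniformly in $s\in\RR^{qk}$.
\end{thm}

For example, if $d=q=1$ and $I$ is a bounded interval of positive length, then
\[
\zeta(S_n\in I)\sim\frac{|I|}{\sqrt{2\pi\Sigma}}\ \EE\big[\|L_1\|_{L^2(\RR)}^{-1}\big]\ n^{-3/4}.
\]
No aperiodicity condition on $H$ appears. It follows from nondegeneracy because $Y$ is connected, and this is the only use of connectedness. For $d\ge3$ it would not suffice to assume that $\Sigma+\Sigma_0$ is positive definite, since $H$ could be a lattice valued function of $x$ alone.

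We now turn to the extension
\[
\hF(z,s):=(Fz,s+H(z)),\qquad (z,s)\in\Omega\times\RR^q,
\]
which preserves the infinite measure $\hz:=\zeta\otimes\mathrm{Leb}$.

\begin{thm}\label{Polya}
Assume that $H$ is nondegenerate. If $q=1$, or if $q=2$ and $d\ge2$, then $(\hF,\hz)$ is conservative and ergodic. In all other cases, $|S_n|\to\infty$ almost surely.
\end{thm}

The borderline case is $d=q=2$, where the return probabilities have order $1/(n\log n)$. It is not covered by the recurrence criterion of Conze \cite{Conze} and Schmidt \cite{Schmidt}, which needs the normalization $\sqrt n$.

When $q=1$, the process $Z$ has a jointly continuous local time (for $d=1$ this is \cite[Theorem 3]{CGPS2}). Let $\mathcal L$ be its value at time $1$ and level $0$.

\begin{thm}\label{DK}
Assume that $q=1$ and that $H$ is nondegenerate. For every $f\in L^1(\hz)$,
\[
\frac{a_n}n\sum_{l=0}^{n-1}f\circ\hF^l\longrightarrow\hz(f)\,\mathcal L
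\]
in distribution with respect to every probability measure absolutely continuous with respect to $\hz$. Moreover, for $\phi\in C_c(\RR)$, the sums $\frac{a_n}n\sum_{l<n}\phi(S_l)$ converge to $\mathcal L\int\phi$ under $\zeta$, in distribution and with all moments.
\end{thm}

For $d=1$, this is the counterpart for smooth systems of the theorem of \cite{Pene}. The normalization is $n^{1/4}$, but the limit is not the Mittag-Leffler law of index $1/4$ of the Darling--Kac theorem \cite{Aaronson}. Indeed, the returns of $Z$ to $0$ are strictly positively correlated \cite[Section 1.2]{CGPS2}, so that $\EE[\mathcal L^2]/\EE[\mathcal L]^2$ is larger than for that law.

Theorems \ref{Fourier}, \ref{LLT}, \ref{Polya} and \ref{DK} are proved in Sections \ref{secFourier}, \ref{secLLT}, \ref{secPolya} and \ref{secDK} respectively. Appendix \ref{appA} contains the proofs of three technical lemmas. In Appendix \ref{appB} we prove the convergence of the finite dimensional distributions.

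\section{Decay of characteristic functions: Proof of Theorem \ref{Fourier}}\label{secFourier}

The constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line. We write $x^+=(x_l)_{l\ge0}$ and $x^-=(x_l)_{l<0}$.

\subsection{Preliminary estimates}
We use the following classical properties of Gibbs measures \cite{Bowen,PP,GH}. Conditional laws are always taken in their continuous versions.

\begin{itemize}
\item[(G1)] Let $g\ge1$. The conditional law $\mu_x$ of $x^-$ given $x^+$ is multiplied by a density lying between $e^{-C\theta^g}$ and $e^{C\theta^g}$ when coordinates of index $>g$ are modified. The same holds, uniformly in $r$, for the conditional law of $(x_0,\dots,x_{r-1})$ given all other coordinates, when coordinates of index $<-g$ are modified.
\item[(G2)] If $E$ depends on the coordinates $<l$ and $E'$ on the coordinates $\ge l+g$, with $g\ge0$, then $|\mu(E\cap E')-\mu(E)\mu(E')|\le C\theta^g\mu(E)\mu(E')$.
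\item[(G3)] Centered H\"older functions satisfy the weak invariance principle. The sum $\tau_n(x)$ is determined up to $O(1)$ by $x_0,\dots,x_{n-1}$.
\item[(G4)] For every $c>0$, $\sup_s\mu(e^{-c|\tau_n-s|})\le C(1+n)^{-d/2}$. If $\Theta$ is continuous on $X\times X\times\RR^d$ and $|\Theta(x,x',t)|\le Ce^{-c|t|}$, then, uniformly in $s\in\RR^d$,
\[
n^{d/2}\int\Theta(x,\sigma^nx,\tau_n(x)-s)\,d\mu(x)=\mathfrak g(s/\sqrt n)\int\Theta\,d\mu\,d\mu\,dt+o(1).
\]
\end{itemize}

The next three lemmas are proved in Appendix \ref{appA}. They do not require nondegeneracy.

\begin{lem}\label{decouple}
Let $\beta\in(0,1]$ and $k\ge2$. There are $C,c>0$ such that, if $\{1,\dots,k\}=I\sqcup J$ and $|t_i-t_j|\ge R$ for all $i\in I$ and $j\in J$, then
\[
\Big|\nu\Big(\prod_{j=1}^k\phi_j\circ G_{t_j}\Big)-\nu\Big(\prod_{j\in I}\phi_j\circ G_{t_j}\Big)\nu\Big(\prod_{j\in J}\phi_j\circ G_{t_j}\Big)\Big|\le Ce^{-cR}\prod_{j=1}^k\|\phi_j\|_\beta .
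\]
\end{lem}

\begin{lem}\label{cumul}
Let $u_0,\dots,u_{n-1}\in\RR^q$ have norm at most $1$, and let $\kappa_k(x)$ be the $k$-th cumulant, under $\nu$, of $y\mapsto\sum_{l<n}u_l\cdot\tH(F^l(x,y))$. For $k\ge2$,
\[
\|\kappa_k\|_{L^2(\mu)}\le C_k\,a_n^k\,(a_n/n)^{k-2}.
\]
In particular $\|\tS_n\|_{L^4(\zeta)}\le Ca_n$.
\end{lem}

\begin{lem}\label{variance}
The map $F$ is mixing of all orders. Moreover $a_n^{-2}\zeta(\tS_n\otimes\tS_n)\to c_d\Sigma$, where $c_1=\frac83\mathfrak g(0)$, $c_2=2\mathfrak g(0)$ and $c_d=1$ for $d\ge3$.
\end{lem}

We also use an elementary interpolation. If $\Lambda\ge1$, $|f_l|\le C\theta^l$ and $\|f_l\|_\beta\le\Lambda e^{Cl}$, then
\begin{equation}\label{interp}
\Big\|\sum_{l\ge0}f_l\Big\|_{\beta'}\le C'\Lambda,
\end{equation}
where $\beta'>0$ and $C'$ do not depend on $\Lambda$. To see this, bound an increment of $f_l$ over a distance $\delta$ by $(2C\theta^l)^{1-\varepsilon}(\Lambda e^{Cl}\delta^\beta)^\varepsilon$, with $\varepsilon$ small.

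\subsection{Reduction to one-sided functions}\label{reduction}
By Sinai's lemma, $\tau=\tau^++v\circ\sigma-v$, where $\tau^+$ and $v$ are H\"older and $\tau^+$ depends only on $x^+$. Conjugating $F$ by the bi-H\"older measure preserving map $(x,y)\mapsto(x,G_{v(x)}y)$, we may assume that $\tau=\tau^+$.

Next, let $x^*$ be a sequence with $(x^*)^+=x^+$ whose past depends only on $x_0$, and set
\[
w(x,y):=\sum_{l\ge0}\big[H(F^l(x,y))-H(F^l(x^*,y))\big].
\]
The two points in the $l$-th term have the same fibre coordinate, so this term is $O(\theta^l)$. By \eqref{Lip} and \eqref{interp}, $w$ is H\"older. The function $H-w+w\circ F$ depends only on $(x^+,y)$.

Replacing $H$ by this function changes $\tS_n$ by $O(1)$. By Lemma \ref{variance}, both reductions preserve nondegeneracy. In \eqref{decay}, the second one multiplies $A_i$ by $e^{\ii(\xi_{i+1}-\xi_i)\cdot w}$, with $\xi_0=\xi_{k+1}=0$. This is harmless, because our constants will depend on the $A_i$ only through their H\"older exponents and norms. Both reductions replace $\hF$ by an isomorphic system.

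\emph{In the rest of this section, $\tau$ depends only on $x^+$ and $H$ depends only on $(x^+,y)$.}

\subsection{A random hexagon}
Fix $r\ge1$ and let $(x^0,y)$ have law $\zeta$. Let $x^1$ and $x^2$ be obtained from $x^0$ by two independent resamplings of the coordinates $0,\dots,r-1$, according to their conditional law given the other coordinates. Each $x^a$ has law $\mu$, and the triple is independent of $y$. We write $\PP$ and $\EE$ for this probability space, and we read superscripts modulo $3$.

We shall define points $z_0,\dots,z_6$ of $\Omega$, where $z_i$ lies above $x^i$. For a H\"older function $f$ and $0\le i\le5$, set
\[
P_i(f):=\begin{cases}
\displaystyle\sum_{l=0}^{r-1}\big[f(F^lz_i)-f(F^lz_{i+1})\big]&\text{if $i$ is even},\\[3mm]
\displaystyle\sum_{l\ge1}\big[f(F^{-l}z_{i+1})-f(F^{-l}z_i)\big]&\text{if $i$ is odd}.
\end{cases}
\]
If $f$ is a function on $X$, these expressions involve only $x^0,x^1,x^2$, and the series converges exponentially fast. We can therefore define
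\[
T_0:=0,\qquad T_{i+1}:=T_i+P_i(\tau),\qquad z_i:=(x^i,G_{T_i}y).
\]
The even steps are $x^0\to x^1$, $x^2\to x^0$, $x^1\to x^2$. The odd steps are $x^1\to x^2$, $x^0\to x^1$, $x^2\to x^0$. Each of these two groups telescopes, so
\begin{equation}\label{closing}
\sum_{i=0}^5P_i(f)=0\qquad\text{for every H\"older function $f$ on }X.
\end{equation}
In particular $z_6=z_0$. Since $T_i$ is independent of $y$, every $z_i$ has law $\zeta$. The definition of $T_i$ gives the two following properties.
\begin{itemize}
\item[(s)] If $i$ is even, $F^rz_i$ and $F^rz_{i+1}$ have the same nonnegative coordinates and the same fibre coordinate.
\item[(u)] If $i$ is odd and $l\ge1$, the base points of $F^{-l}z_i$ and $F^{-l}z_{i+1}$ agree on $(-\infty,l)$, and their fibre coordinates differ by some $G_t$ with $|t|\le C\theta^l$.
\end{itemize}
By (u), for odd $i$ the terms of $P_i(f)$ are $O(\theta^l)$, for every H\"older $f$ on $\Omega$. We define the \emph{phase} of the hexagon by $\Phi_r:=\sum_{i=0}^5P_i(H)$. Applying \eqref{closing} to $H_0$ gives
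\begin{equation}\label{phase}
\Phi_r=\sum_{i=0}^5P_i(\tH)=\sum_{i=0}^5(-1)^i\,\tS_r(z_i)+O(1).
\end{equation}
With $b_a:=\tau_r(x^a)$, we also have
\begin{equation}\label{Ti}
(T_0,\dots,T_5)=(0,\ b_0-b_1,\ b_0-b_1,\ b_2-b_1,\ b_2-b_1,\ 0)+O(1).
\end{equation}

\begin{lem}\label{size}
We have $\EE|\Phi_r|^4\le Ca_r^4$. Moreover, there exist $r_0$ and $c>0$ such that $\EE[(u\cdot\Phi_r)^2]\ge c|u|^2a_r^2$ for all $r\ge r_0$ and $u\in\RR^q$.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{phase} and Lemma \ref{cumul}. It shows that the quadratic forms $u\mapsto a_r^{-2}\EE[(u\cdot\Phi_r)^2]$ are equicontinuous on the unit sphere. So it suffices to prove that their lower limit is positive for each fixed $u\neq0$. Replacing $H$ by $u\cdot H$, we assume that $q=1$.

Given the coordinates outside $[0,r)$, the three words $(x^a_0,\dots,x^a_{r-1})$ are independent and identically distributed. By (G2), for large $r$ their conditional law is at most $C$ times the unconditional one. Also by (G2), for a large fixed $g$, the conditional law of the subword on $[g,r-g)$ is at least $c$ times the unconditional one.

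\emph{Case $d\ge2$.} By Lemma \ref{variance}, $\EE[\tS_r(z_i)^2]\sim c_d\Sigma a_r^2$. For $i\ne j$, \eqref{MEM} gives
\begin{equation}\label{cross}
\big|\EE[\tS_r(z_i)\tS_r(z_j)]\big|\le C\sum_{l,l'<r}\EE\big[e^{-c|T_i+\tau_l(x^i)-T_j-\tau_{l'}(x^j)|}\big].
\end{equation}
By (G3) and the upper bound on the conditional law, we may estimate the right hand side using \eqref{Ti}, as if $x^0,x^1,x^2$ were independent with law $\mu$. There are three situations.
\begin{itemize}
\item If $z_i,z_j$ are joined by an odd step, then $T_i-T_j=O(1)$. By (G4), the term $(l,l')$ is at most $C(1+\max(l,l'))^{-d/2}$.
\item If they are joined by an even step, then $T_i+\tau_r(x^i)=T_j+\tau_r(x^j)$. The same bound holds with $r-l$ and $r-l'$ in place of $l$ and $l'$.
\item If they are not adjacent, then \eqref{Ti} shows that $T_i-T_j$ contains a term $\pm b_a$ with $a\not\equiv i,j\pmod 3$. Integrating over $x^a$ gives the bound $Cr^{-d/2}$.
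\end{itemize}
Hence \eqref{cross} is at most $C\sum_{l=1}^rl^{1-d/2}=o(a_r^2)$, and $\EE[\Phi_r^2]\sim6c_d\Sigma a_r^2$.

\emph{Case $d=1$.} Let $\chi(t):=(1-2|t|)_+$ and $Q(y):=\int\chi(t/\sqrt r)\bH(G_ty)\,dt$. By \eqref{MEM}, $\nu(Q^2)\le C\sqrt r$ and
\[
\nu\big(\tH(x,G_s\,\cdot)\,Q\big)=\chi(s/\sqrt r)\,\gamma(x)+O(r^{-1/2}),\qquad \gamma(x):=\int_\RR\nu\big(\tH(x,\cdot)\,\bH\circ G_t\big)\,dt.
\]
The function $\gamma$ is bounded and $\mu(\gamma)=\Sigma$. Integrating \eqref{phase} against $Q$ in the variable $y$ gives
\[
\frac1r\,\nu(\Phi_rQ)=\sum_{i=0}^5\frac{(-1)^i}r\sum_{l<r}\chi\Big(\frac{T_i+\tau_l(x^i)}{\sqrt r}\Big)\gamma(\sigma^lx^i)+o(1).
\]
The weights $\chi(\cdot)$ are bounded and change by $O(r^{-1/2})$ from $l$ to $l+1$. We cut the sum into long blocks of fixed length and use the mean ergodic theorem. This shows that replacing $\gamma$ by $\Sigma$ causes an error which tends to $0$ in $L^1(\PP)$.

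Let $\delta>0$. We use (G3) and the lower bound on the conditional law. With probability bounded below as $r\to\infty$, the paths $t\mapsto\tau_{\lfloor rt\rfloor}(x^a)/\sqrt r$, for $a=0,1,2$, are within $\delta$ of $0$, $t$ and $-t$ respectively on $[0,1]$. By \eqref{Ti}, the six paths appearing in the sum are then within $3\delta+o(1)$ of
\[
0,\quad -1+t,\quad -1-t,\quad -2,\quad -2+t,\quad -t.
\]
The integrals of $\chi$ along these paths are $1,\frac14,0,0,0,\frac14$, and their alternating sum is $\frac12$. Taking $\delta$ small, we get $\PP(\nu(\Phi_rQ)\ge\Sigma r/4)\ge c$ for large $r$. The Cauchy--Schwarz inequality gives $\EE[\Phi_r^2]\ge cr^2/\nu(Q^2)\ge cr^{3/2}$.
\end{proof}

\begin{prop}\label{psi}
Let $K>0$. There are $\beta,c_0,C>0$ with the following property. For every $\xi$ with $0<|\xi|\le K$, there exist $r\ge1$ with $a_r|\xi|\le C$ and a function $\psi:\Omega\to[0,4]$ such that:
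\begin{itemize}
\item[(i)] $\psi(z_0)\le\EE\big[|1-e^{\ii\xi\cdot\Phi_r}|^2\,\big|\,z_0\big]$ and $\zeta(\psi)\ge4c_0$;
\item[(ii)] $\|\psi(x,\cdot)\|_\beta\le Ce^{C\sqrt r}$ for every $x$;
\item[(iii)] $|\psi(x,y)-\psi(x',y)|\le Cr\theta^g$ if $g\ge1$ and $x,x'$ agree on $[-g,\infty)$.
\end{itemize}
\end{prop}

\begin{proof}
We first choose $r$ such that
\begin{equation}\label{nontrivial}
\EE|1-e^{\ii\xi\cdot\Phi_r}|^2\ge c .
\end{equation}
Since $|1-e^{\ii t}|^2\ge t^2-t^4/12$, Lemma \ref{size} bounds the left hand side below by $c(a_r|\xi|)^2-C(a_r|\xi|)^4$ when $r\ge r_0$. Fix a small $\varepsilon>0$. If $a_{r_0}|\xi|\le\varepsilon$, we take the largest $r$ with $a_r|\xi|\le\varepsilon$. Then $a_r|\xi|\ge\varepsilon/2$, and \eqref{nontrivial} holds.

On the compact set $\varepsilon/a_{r_0}\le|\xi|\le K$ we take $r=r_0$. The left hand side of \eqref{nontrivial} is continuous in $\xi$, so it is enough to check that it does not vanish. Suppose that it does. Then, for almost every triple $(x^0,x^1,x^2)$, the continuous function $y\mapsto\xi\cdot\Phi_r$ takes its values in $2\pi\ZZ$ on a set of full $\nu$-measure, hence everywhere. It is constant because $Y$ is connected. By the first equality in \eqref{phase}, its $\nu$-mean is zero. Thus $\xi\cdot\Phi_{r_0}=0$ almost surely, which contradicts Lemma \ref{size}.

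By (G3) we can fix $M$, independent of $r$, such that the complement of the event
\[
E:=\big\{|\tau_l(x^a)|\le M\sqrt r\ \text{ for }0\le l\le r\text{ and }a=0,1,2\big\}
\]
has probability at most $c/8$. Set $\psi(z_0):=\EE[\mathbf 1_E|1-e^{\ii\xi\cdot\Phi_r}|^2\,|\,z_0]$. This is a finite sum over the two resampled words, with weights which do not depend on $y$. Point (i) follows from \eqref{nontrivial}.

On $E$ we have $|T_i+\tau_l(x^i)|\le C\sqrt r$ for $0\le l\le r$, and $|T_i+\tau_{-l}(x^i)|\le C\sqrt r+Cl$ for $l\ge1$. By \eqref{Lip} and \eqref{interp}, the function $y\mapsto\Phi_r$ has $\beta$-H\"older norm at most $Ce^{C\sqrt r}$, for some $\beta$ independent of $r$. This gives (ii).

Finally, modify the common coordinates of index $<-g$ of $x^0,x^1,x^2$. The event $E$ is unchanged, and each $T_i$ changes by $O(\theta^g)$. As $\tau$ and $H$ are one-sided, each $H(F^lz_i)$ with $-g\le l<r$ changes by $O(\theta^g)$. The remaining terms of $\Phi_r$ have sum $O(\theta^g)$. So $\Phi_r$ changes by $O((r+g)\theta^g)$, and the weights are controlled by (G1). This gives (iii).
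\end{proof}

\subsection{Most sceneries are good}
Fix $\xi$, $r$ and $\psi$ as in Proposition \ref{psi}. For $m\ge r$, let $\mathcal G_m$ be the $\sigma$-algebra generated by $y$ and $x_0,\dots,x_{\lfloor m/2\rfloor}$, and set
\[
\Psi_m:=\EE_\zeta[\psi\circ F^m\,|\,\mathcal G_m].
\]

\begin{lem}\label{good}
For every integer $p\ge1$ there is $C_p$, independent of $\xi$ and $m$, such that
\[
\zeta(\Psi_m<c_0)\le C_p(r/m)^{p/4}.
\]
\end{lem}

\begin{proof}
We may assume that $m/r$ is large. Let $\mu'$ be the measure $\mu$ conditioned on a value of $(x_0,\dots,x_{\lfloor m/2\rfloor})$. On the corresponding cylinder,
\[
\Psi_m(y)=\int\psi\big(\sigma^mx,G_{\tau_m(x)}y\big)\,d\mu'(x).
\]
Let $\overline\psi(x):=\nu(\psi(x,\cdot))$. By (iii), $\overline\psi\circ\sigma^m$ is within $Cm\theta^m$ of a function of the coordinates $\ge3m/4$. So (G2) and (i) give $\nu(\Psi_m)=\mu'(\overline\psi\circ\sigma^m)\ge2c_0$.

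Let $R:=(rm)^{1/4}$. By (G2), (G3) and (G4),
\begin{equation}\label{anti}
\sup_s\mu'(|\tau_m-s|\le R)\le C(R/\sqrt m)^d\le C(r/m)^{1/4}.
\end{equation}
Take $2p$ independent samples $x^{(j)}$ of $\mu'$. Put $t_j:=\tau_m(x^{(j)})$ and $\phi_j:=(\psi-\overline\psi)(\sigma^mx^{(j)},\cdot)$. Then $\nu\big((\Psi_m-\nu(\Psi_m))^{2p}\big)$ is the expectation of $\nu(\prod_j\phi_j\circ G_{t_j})$.

Suppose that some $t_j$ is at distance more than $R$ from all the others. Since $\nu(\phi_j)=0$, Lemma \ref{decouple} and (ii) bound the last integral by $Ce^{C\sqrt r-cR}$. As $R=\sqrt r\,(m/r)^{1/4}$, this is at most $Ce^{-c(m/r)^{1/4}}$.

Otherwise, the graph joining $j$ and $j'$ when $|t_j-t_{j'}|\le R$ has no isolated vertex, so it contains a forest with $p$ edges. Integrating out the leaves one by one and using \eqref{anti}, we see that this has probability at most $C(r/m)^{p/4}$. In this case we bound the integral by $4^{2p}$.

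Thus $\nu\big((\Psi_m-\nu(\Psi_m))^{2p}\big)\le C_p(r/m)^{p/4}$ on each cylinder, and the Markov inequality concludes.
\end{proof}

\subsection{The contraction}
\begin{proof}[Proof of Theorem \ref{Fourier}]
The map $F^{-1}$ and the observable $H\circ F^{-1}$ satisfy the assumptions of the theorem (for nondegeneracy, use Lemma \ref{variance}). The case $j=k$ for $F$ is the case $j=1$ for $F^{-1}$. So we only treat the other two cases.

Put $n:=n_j$, $N:=n_j-n_{j-1}$ and $\xi:=\xi_j$. In both cases
\begin{equation}\label{nN}
n\le Ce^{N^{1/3}}.
\end{equation}
We may assume that $\xi\ne0$ and $|A_i|\le1$. Let $r$ and $\psi$ be given by Proposition \ref{psi}. Since $a_l$ increases and $a_l/l$ decreases, we have $a_N|\xi|\le C\max(1,N/r)$. It is therefore enough to bound the left hand side $I$ of \eqref{decay} by $C_p(r/N)^p$, for every $p$, when $N/r$ is large.

\emph{Step 1: conditioning.} For $0\le l\le N$, set
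\[
U_l:=\Big[\prod_{i=0}^{j-1}A_i\circ F^{n_i}\ \prod_{i=1}^{j-1}e^{\ii\xi_i\cdot(S_{n_i}-S_{n_{i-1}})}\ e^{\ii\xi\cdot S_l\circ F^{n_{j-1}}}\Big]\circ F^{-n_{j-1}-l}.
\]
Let $\mathcal F$ be the $\sigma$-algebra generated by $(x^+,y)$, and let $h_l:=\EE_\zeta[U_l|\mathcal F]$, that is,
\[
h_l(x,y)=\int U_l\big((x^-,x^+),y\big)\,d\mu_x(x^-).
\]
Compose the integrand of \eqref{decay} with $F^{-n_{j-1}-l}$. It becomes the product of $U_l$, of $\mathcal F$-measurable phases, and of factors $A_i\circ F^{l'}$ with $l'\ge N-l$. Each of these last factors is within $C\theta^{N-l}$ of an $\mathcal F$-measurable function. Hence
\begin{equation}\label{Ih}
I\le\|h_l\|_2+C\theta^N\qquad\text{for }l\le N/2 .
\end{equation}

We have $|h_l|\le1$. Moreover, for some $\alpha>0$,
\begin{equation}\label{reg}
|h_l(x,y)-h_l(x',G_ty)|\le Cn\big(\theta^g+|t|^\alpha\big)\qquad\text{if $x,x'$ agree on }[0,g].
\end{equation}
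Indeed, attach the same past to $x^+$ and $(x')^+$. All backward iterates of the two resulting points are within $C(\theta^g+|t|)$ of each other, because their fibre coordinates differ by some $G_{t'}$ with $|t'|\le|t|+C\theta^g$. The function $U_l$ is a product of at most $n+k$ uniformly H\"older functions of modulus at most $1$, evaluated at backward iterates. So \eqref{reg} follows from (G1).

\emph{Step 2: one block.} Let $m\ge r$ and $l+2m\le N$. We have $U_{l+2m}\circ F^{2m}=U_le^{\ii\xi\cdot S_{2m}}$. The function $S_{2m}$ is $\mathcal F$-measurable, and $F^{-2m}\mathcal F\subset\mathcal F$. Thus $h_{l+2m}\circ F^{2m}$ is the conditional expectation of $h_le^{\ii\xi\cdot S_{2m}}$ given $F^{-2m}\mathcal F$. Setting
\[
V:=\big(h_l\,e^{\ii\xi\cdot S_m}\big)\circ F^{-m},\qquad V':=e^{-\ii\xi\cdot S_m}\,h_{l+2m}\circ F^m,
\]
we obtain by orthogonality
\[
D:=\|h_l\|_2^2-\|h_{l+2m}\|_2^2=\|V-V'\|_2^2 .
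\]
We evaluate these functions on the hexagon. If $i$ is even, (s) gives $V'(z_{i+1})=e^{\ii\xi\cdot P_i(H)}V'(z_i)$. Since both vertices have law $\zeta$,
\[
\big\|V(z_{i+1})-e^{\ii\xi\cdot P_i(H)}V(z_i)\big\|_{L^2(\PP)}\le2\sqrt D .
\]
If $i$ is odd, (u) and \eqref{reg} give
\[
\big|V(z_{i+1})-e^{\ii\xi\cdot P_i(H)}V(z_i)\big|\le Cn\theta^m .
\]
As $z_6=z_0$, these six inequalities yield $\|(1-e^{\ii\xi\cdot\Phi_r})V(z_0)\|_{L^2(\PP)}\le6\sqrt D+Cn\theta^m$. Since $|V|=|h_l|\circ F^{-m}$, Proposition \ref{psi}(i) implies that
\[
\zeta\big(|h_l|^2\,\psi\circ F^m\big)\le72D+Cn^2\theta^m .
\]
On the other hand, by \eqref{reg}, $|h_l|^2$ is uniformly within $Cn\theta^m$ of a $\mathcal G_m$-measurable function. Lemma \ref{good} therefore gives, for every $p$,
\[
\zeta\big(|h_l|^2\,\psi\circ F^m\big)\ge\zeta\big(|h_l|^2\Psi_m\big)-Cn\theta^m\ge c_0\|h_l\|_2^2-C_p(r/m)^{4p}-Cn\theta^m .
\]
Combining the last two estimates, we get
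\begin{equation}\label{contraction}
\|h_{l+2m}\|_2^2\le\Big(1-\frac{c_0}{72}\Big)\|h_l\|_2^2+C_p(r/m)^{4p}+Cn^2\theta^m .
\end{equation}

\emph{Step 3: iteration.} Take $m:=\lfloor\sqrt{Nr}\rfloor$ and $J:=\lfloor N/(4m)\rfloor$. Applying \eqref{contraction} $J$ times and using \eqref{nN}, we obtain
\[
\|h_{2mJ}\|_2^2\le Ce^{-c\sqrt{N/r}}+C_p(r/N)^{2p}+Ce^{2N^{1/3}}\theta^{\sqrt N}\le C_p(r/N)^{2p}.
\]
Together with \eqref{Ih}, this proves the theorem.
\end{proof}

\section{Local limit theorem: Proof of Theorem \ref{LLT}}\label{secLLT}

We write $\mathbf S_n:=(S_{n_1},\dots,S_{n_k})$, $\mathbf Z:=(Z_{t_1},\dots,Z_{t_k})$ and $\Pi_n:=\prod_{j=0}^kA_j\circ F^{n_j}$. For $k=1$, the next statement is the limit theorem of \cite{LeBorgne,DDKN1,DDKN3}. We prove it for every $k$ in Appendix \ref{appB}.

\begin{prop}\label{fdd}
Under $\zeta$, $\mathbf S_n/a_n$ converges in distribution to $\mathbf Z$.
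\end{prop}

The weights $A_j$ can be inserted by an averaging argument of Eagleson type, as in \cite{Gouezel2}.

\begin{lem}\label{mixing}
For every $u\in\RR^{qk}$, we have $\zeta(\Pi_ne^{\ii u\cdot\mathbf S_n/a_n})\to\EE[e^{\ii u\cdot\mathbf Z}]\prod_j\zeta(A_j)$.
\end{lem}

\begin{proof}
For fixed $l$, the difference $\mathbf S_n\circ F^l-\mathbf S_n$ is bounded. So, for fixed $M$, we may replace $\Pi_n$ by $\Pi_{n,M}:=\frac1M\sum_{l<M}\Pi_n\circ F^l$, with an error $o(1)$. Since $F$ is mixing of all orders,
\[
\zeta(\Pi_n)\to\prod_j\zeta(A_j)\qquad\text{and}\qquad\zeta(\Pi_n\cdot\Pi_n\circ F^l)\to\prod_j\zeta(A_j\cdot A_j\circ F^l).
\]
The last product tends to $\prod_j\zeta(A_j)^2$ as $l\to\infty$. Hence
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\Big\|\Pi_{n,M}-\prod_j\zeta(A_j)\Big\|_2=0,
\]
and Proposition \ref{fdd} concludes.
\end{proof}

We write $\widehat\phi(\xi):=\int e^{-\ii\xi\cdot s}\phi(s)\,ds$. We call $\phi$ \emph{band-limited} if it is continuous and integrable and $\widehat\phi$ has compact support. Recall that for every real $\phi\in C_c$ and $\varepsilon>0$, there are band-limited functions $\phi_-\le\phi\le\phi_+$ with $\int(\phi_+-\phi_-)<\varepsilon$ (see \cite[Chapter 10]{Breiman} for this classical reduction).

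\begin{proof}[Proof of Theorem \ref{LLT}]
Assume first that the $A_j$ are H\"older and nonnegative. We have
\[
u\cdot\mathbf S_n=\sum_{j=1}^k(u_j+\dots+u_k)\cdot(S_{n_j}-S_{n_{j-1}}),
\]
and $|u_j+\dots+u_k|\ge c|u|$ for some $j$. Theorem \ref{Fourier} thus gives, for all $K$ and $p$ and all large $n$,
\begin{equation}\label{domination}
\big|\zeta(\Pi_ne^{\ii u\cdot\mathbf S_n/a_n})\big|\le C(1+|u|)^{-p}\qquad\text{for }|u|\le Ka_n .
\end{equation}
Taking $\Pi_n=1$ and letting $n\to\infty$, we see that $\EE[e^{\ii u\cdot\mathbf Z}]$ decays faster than any power. It is positive, because $\mathbf Z$ is a mixture of centered Gaussian vectors. So $\mathbf Z$ has a smooth bounded density $\mathfrak p$, and $\mathfrak p(0)>0$.

If $\phi$ is band-limited, Fourier inversion gives
\[
a_n^{qk}\zeta\big(\Pi_n\,\phi(\mathbf S_n-s)\big)=\frac1{(2\pi)^{qk}}\int\widehat\phi(u/a_n)\,e^{-\ii u\cdot s/a_n}\,\zeta\big(\Pi_ne^{\ii u\cdot\mathbf S_n/a_n}\big)\,du .
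\]
By Lemma \ref{mixing}, \eqref{domination} and dominated convergence, the conclusion holds for such $\phi$, uniformly in $s$. Since $\Pi_n\ge0$, it extends to $\phi\in C_c$ by means of $\phi_\pm$. In particular $a_n^{qk}\zeta(|\phi|(\mathbf S_n-s))$ is bounded. The case of continuous $A_j$ follows by linearity and uniform approximation.
\end{proof}

\section{Recurrence and ergodicity: Proof of Theorem \ref{Polya}}\label{secPolya}

We start with an upper bound. Let $0=n_0\le\dots\le n_k$, and let $\mathcal J$ be the set of indices $j$ allowed in Theorem \ref{Fourier}. For every $M>0$,
\begin{equation}\label{upper}
\zeta\big(|S_{n_1}|\le M,\dots,|S_{n_k}|\le M\big)\le C_{k,M}\prod_{j\in\mathcal J}a_{n_j-n_{j-1}}^{-q}.
\end{equation}
Indeed, bound the indicator function by $\prod_j\phi(S_{n_j}-S_{n_{j-1}})$, where $\phi\ge0$ is band-limited and $\phi\ge1$ on the ball of radius $2M$. By the geometric mean of the bounds \eqref{decay}, the characteristic function is at most $C\prod_{j\in\mathcal J}(1+a_{n_j-n_{j-1}}|\xi_j|)^{-q-1}$ on bounded sets. Fourier inversion gives \eqref{upper}.

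\begin{proof}[Proof of Theorem \ref{Polya}]
The series $\sum_na_n^{-q}$ diverges exactly when $q=1$, or $q=2$ and $d\ge2$. If it converges, \eqref{upper} and the Borel--Cantelli lemma show that $|S_n|\to\infty$ almost surely. We now assume that it diverges.

\emph{Conservativity.} Let $E_n:=\{|S_n|\le1\}$. Theorem \ref{LLT} gives $\zeta(E_n)\ge ca_n^{-q}$ for large $n$. By \eqref{upper}, $\zeta(E_n\cap E_{n+l})\le Ca_n^{-q}a_l^{-q}$ for all $n$ and $l$. By the Kochen--Stone lemma, infinitely many $E_n$ occur with positive probability. The set $\{\liminf|S_n|<\infty\}$ is $F$-invariant, so it has full measure. Thus the positive integrable function $\varrho(z,s):=e^{-|s|}$ satisfies $\sum_{n\ge0}\varrho\circ\hF^n=\infty$ almost everywhere. So $\hF$ is conservative, and so is $\hF^{-1}$.

\emph{Ergodicity.} We use a Hopf argument, as in \cite{Pene} for independent sceneries, together with the hexagon. We make the reductions of Section \ref{reduction}. Let $f$ be Lipschitz and compactly supported on $\Omega\times\RR^q$. By Hopf's ratio ergodic theorem \cite{Aaronson}, the two limits
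\[
\lim_{n\to\infty}\frac{\sum_{l<n}f\circ\hF^{l}}{\sum_{l<n}\varrho\circ\hF^{l}}\qquad\text{and}\qquad\lim_{n\to\infty}\frac{\sum_{l<n}f\circ\hF^{-l}}{\sum_{l<n}\varrho\circ\hF^{-l}}
\]
exist almost everywhere. Both equal the conditional expectation $I_f$ of $f/\varrho$, under $\varrho\,\hz$, given the invariant sets. By density, it suffices to prove that the bounded function $I_f$ is constant.

Lift the hexagon by setting $s_0:=s$ and $s_{i+1}:=s_i+P_i(H)$. Under $\PP\otimes ds$, each $(z_i,s_i)$ is distributed according to $\hz$. For even $i$, the forward $\hF$-orbits of $(z_i,s_i)$ and $(z_{i+1},s_{i+1})$ approach each other exponentially fast, by (s). For odd $i$, the backward orbits do so, by (u). Along two such orbits the sums of $f$, and those of $\varrho$, differ by bounded amounts, while the sums of $\varrho$ diverge. So $I_f(z_i,s_i)=I_f(z_{i+1},s_{i+1})$ almost everywhere. It follows that, for every $r$,
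\begin{equation}\label{period}
I_f(z_0,s)=I_f(z_0,s+\Phi_r)\qquad\PP\otimes ds\text{-almost everywhere.}
\end{equation}

Let $\Gamma(z)$ be the set of zeros of the continuous function
\[
t\mapsto\int|I_f(z,s+t)-I_f(z,s)|\,e^{-|s|}\,ds.
\]
It is a closed subgroup of $\RR^q$, which depends measurably on $z$. Since $I_f$ is invariant, $\Gamma(Fz)=\Gamma(z)$ almost surely. By ergodicity of $F$, $\Gamma(z)$ is almost surely equal to a fixed group $\Gamma$. By \eqref{period}, $\Phi_r\in\Gamma$ almost surely, for every $r$.

If $\Gamma\ne\RR^q$, there is $\xi\ne0$ such that $e^{\ii\xi\cdot t}=1$ for all $t\in\Gamma$. This contradicts Proposition \ref{psi}(i). Hence $I_f$ does not depend on $s$. It is then an $F$-invariant function on $\Omega$, so it is constant.
\end{proof}

\section{Limit law in infinite measure: Proof of Theorem \ref{DK}}\label{secDK}

Here $q=1$. We set $N_n(\phi):=\frac{a_n}n\sum_{l<n}\phi(S_l)$. Fix a real Schwartz function $\rho$ whose Fourier transform is compactly supported and equal to $1$ on $[-1,1]$. For $R\ge1$, set
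\[
N_{n,R}:=\frac1n\sum_{l<n}R\,\rho(RS_l/a_n).
\]

\begin{lem}\label{smooth}
If $\phi$ is band-limited, then $\limsup_{n\to\infty}\|N_n(\phi)-\widehat\phi(0)N_{n,R}\|_2^2\le CR^{-1/3}$.
\end{lem}

\begin{proof}
By Fourier inversion,
\[
N_n(\phi)-\widehat\phi(0)N_{n,R}=\frac1{2\pi n}\sum_{l<n}\int\big(\widehat\phi(u/a_n)-\widehat\phi(0)\widehat\rho(u/R)\big)e^{\ii uS_l/a_n}\,du .
\]
The multiplier is bounded and, for large $n$, supported in $|u|\le Ka_n$, with $K$ independent of $R$. It tends to $0$ uniformly on $|u|\le R$. The squared $L^2$ norm of the contribution of $|u|>R$ is at most
\[
\frac C{n^2}\sum_{l\le l'<n}\ \iint_{R<|u|,|u'|\le Ka_n}\big|\zeta\big(e^{\ii(uS_l+u'S_{l'})/a_n}\big)\big|\,du\,du' .
\]
Theorem \ref{Fourier} with $k=2$ applies to both indices. It bounds the integrand by
\[
C\big(1+|u+u'|a_l/a_n\big)^{-2}\big(1+|u'|a_{l'-l}/a_n\big)^{-2}.
\]
So the double integral is at most $C\frac{a_n}{a_l}\frac{a_n}{a_{l'-l}}(1+Ra_{l'-l}/a_n)^{-1}$. In every dimension, $a_l/a_n\ge c((l+1)/n)^{3/4}$ for $l<n$. The whole expression is therefore at most
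\[
C\int_0^1t^{-3/4}\,dt\int_0^1\frac{dt}{t^{3/4}(1+Rt^{3/4})}\le CR^{-1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{DK}]
We have $\|S_l-S_{l'}\|_2\le Ca_{|l-l'|}$. So Proposition \ref{fdd} and an approximation by Riemann sums show that $N_{n,R}$ converges in distribution to $\int_0^1R\rho(RZ_t)\,dt$. As $R\to\infty$, this integral tends to $\mathcal L$ almost surely, by continuity of the local time. By Lemma \ref{smooth}, $N_n(\phi)$ converges in distribution to $\mathcal L\int\phi$ when $\phi$ is band-limited. Using $\phi_\pm$, the same holds for $\phi\in C_c(\RR)$.

For such a $\phi$ and every $k\ge1$, \eqref{upper} gives
\[
\zeta\big(|N_n(\phi)|^k\big)\le C_k\Big(\frac{a_n}n\Big)^k\Big(1+\log^3n+\sum_{l<n}a_l^{-1}\Big)^k=O(1).
\]
Hence all moments converge.

We pass to integrable functions as in \cite{Pene}. Take $\phi\in C_c(\RR)$ with $\phi\ge0$ and $\int\phi=1$, and let $f_0(z,s):=\phi(s)$. Applying the above to $\phi(s+\cdot)$ for each $s$, we obtain the conclusion for $f_0$ under $\zeta\otimes\mathrm{Leb}_{|[0,1]}$. By Theorem \ref{Polya} and Hopf's theorem, the ratio of the Birkhoff sums of $f$ and $f_0$ tends to $\hz(f)$ almost everywhere. This gives the conclusion for $f$ under the same measure. Finally, for a conservative ergodic transformation, convergence in distribution of normalized Birkhoff sums under one absolutely continuous probability measure implies convergence under all of them \cite[Theorem 1]{Zweimuller}.
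\end{proof}

\begin{appendix}
\section{Proofs of the technical lemmas for Theorem \ref{Fourier}}\label{appA}

The first two proofs use the clustering method of Bj\"orklund and Gorodnik \cite{BG}.

\begin{proof}[Proof of Lemma \ref{decouple}]
Let $\varepsilon\in(0,1/2)$. For some $l\in\{1,\dots,k^2\}$, the interval $(\varepsilon^{l+1}R,\varepsilon^lR]$ contains none of the distances $|t_i-t_j|$. Then $|t_i-t_j|\le\varepsilon^{l+1}R$ defines an equivalence relation, and each class is contained in $I$ or in $J$.

For each class $P$, choose one of its points $t_P$ and set $\phi_P:=\prod_{j\in P}\phi_j\circ G_{t_j-t_P}$. By \eqref{Lip},
\[
\|\phi_P\|_\beta\le Ce^{C\varepsilon^{l+1}R}\prod_{j\in P}\|\phi_j\|_\beta .
\]
The points $t_P$ are $\varepsilon^lR$-separated. By \eqref{MEM}, both terms of the difference in the lemma equal $\prod_P\nu(\phi_P)$ up to $Ce^{(C\varepsilon-c)\varepsilon^lR}\prod_j\|\phi_j\|_\beta$. It remains to fix $\varepsilon$ small enough.
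\end{proof}

\begin{proof}[Proof of Lemma \ref{cumul}]
A set of $k$ points with diameter $\Delta>0$ can be split into two nonempty groups at distance at least $\Delta/k$. A joint cumulant is a polynomial in the mixed moments, and it vanishes if these moments factorize across such a splitting. By Lemma \ref{decouple}, the joint cumulant of $k$ uniformly H\"older functions $\phi_j\circ G_{t_j}$ is thus at most $Ce^{-c\Delta}$. This is bounded by $C\prod_{j\ge2}e^{-c|t_j-t_1|}$, with a smaller $c$. Hence
\[
|\kappa_k|\le C\sum_{l<n}M_n^{k-1}\circ\sigma^l,\qquad M_n:=\sum_{|l|<n}e^{-c|\tau_l|}.
\]
For $0=l_0\le l_1\le\dots\le l_p$ we have $\sum_i|\tau_{l_i}|\ge\frac12\sum_i|\tau_{l_i}-\tau_{l_{i-1}}|$. So (G2), (G3) and (G4) give
\[
\mu\Big(\prod_{i=1}^pe^{-c|\tau_{l_i}|}\Big)\le C\prod_{i=1}^p(1+l_i-l_{i-1})^{-d/2},
\]
and similarly for negative times. Therefore $\|M_n\|_p\le C_p\sum_{l<n}(1+l)^{-d/2}\le C_pa_n^2/n$. It follows that $\|\kappa_k\|_2\le Cn(a_n^2/n)^{k-1}$, which is the claim. The fourth moment of a centered variable is $3\kappa_2^2+\kappa_4$, and this gives the bound in $L^4$.
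\end{proof}

\begin{proof}[Proof of Lemma \ref{variance}]
By (G4), $|\tau_{n_i}-\tau_{n_j}|\to\infty$ in probability when $|n_i-n_j|\to\infty$. So \eqref{MEM} and (G2) give multiple mixing for products of a H\"older function of $x$ and a H\"older function of $y$. The general case follows by density.

Let $f_1,f_2\in\{\tH,\bH\}$, and let $G_s$ act on $\Omega$ through the second coordinate. We apply (G4) to $\Theta(x,x',t):=\nu(f_1(x,\cdot)\otimes f_2(x',G_t\,\cdot))$, which is $O(e^{-c|t|})$ by \eqref{MEM}. Since $\int\tH\,d\mu=\bH$, we obtain, uniformly in $s$,
\begin{equation}\label{corr}
n^{d/2}\,\zeta\big(f_1\otimes f_2\circ G_s\circ F^n\big)=\mathfrak g(s/\sqrt n)\int_{\RR^d}\nu(\bH\otimes\bH\circ G_t)\,dt+o(1).
\end{equation}
We conclude by writing $\zeta(\tS_n\otimes\tS_n)=\sum_{|l|<n}(n-|l|)\,\zeta(\tH\otimes\tH\circ F^l)$.
\end{proof}

\section{Convergence in distribution: Proof of Proposition \ref{fdd}}\label{appB}

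Following \cite{Bolthausen,DDKN3}, we condition on $x$. Fix $u_1,\dots,u_k\in\RR^q$, and put $u(l):=u_j$ for $n_{j-1}\le l<n_j$. Let $t_0:=0$ and
\[
\mathcal U_n:=\frac1{a_n}\sum_{l<n_k}u(l)\cdot\tH\circ F^l,\qquad \mathcal U^0_n:=\frac1{a_n}\sum_{l<n_k}u(l)\cdot H_0\circ\sigma^l,\qquad v_n(x):=\nu\big(\mathcal U_n(x,\cdot)^2\big).
\]
By Lemma \ref{cumul}, $v_n$ is bounded in $L^2(\mu)$, and the conditional cumulants of $\mathcal U_n$ of order at least $3$ tend to $0$ in $L^2(\mu)$. By the method of moments, $\nu(e^{\ii\mathcal U_n})-e^{-v_n/2}\to0$ in probability. Thus
\[
\zeta\big(e^{\ii(\mathcal U_n+\mathcal U_n^0)}\big)=\mu\big(e^{\ii\mathcal U_n^0-v_n/2}\big)+o(1).
\]
By (G3), $\mathcal U_n^0$ tends to $0$ in probability if $d\le2$. If $d\ge3$, it converges to a centered Gaussian law with variance $\sum_j(t_j-t_{j-1})\,u_j\cdot\Sigma_0u_j$. The proposition is therefore a consequence of the next lemma.

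\begin{lem}
If $d\ge2$, then $v_n\to c_d\sum_j(t_j-t_{j-1})\,u_j\cdot\Sigma u_j$ in probability. If $d=1$, then $v_n$ converges in distribution to $\int_\RR\ell\cdot\Sigma\ell$, where $\ell:=\sum_j(L_{t_j}-L_{t_{j-1}})u_j$.
\end{lem}

\begin{proof}
\emph{Case $d\ge2$.} Consider the sums of $\tH\circ F^l$ over two disjoint subintervals of $[0,Cn]$. By \eqref{MEM} and (G4), their $\nu$-covariance has $L^1(\mu)$ norm at most $C\sum_{l\le Cn}l^{1-d/2}=o(a_n^2)$. So it is enough to prove that $\mathcal V_n:=\nu((u\cdot\tS_n)^2)$ satisfies $\mathcal V_n/a_n^2\to c_d\,u\cdot\Sigma u$ in probability, for each $u$.

Fix $J\ge1$, and put $g:=\lfloor\sqrt n\rfloor$ and $m:=\lfloor n/J\rfloor-3g$. By the same covariance bound and Lemma \ref{variance},
\[
\mathcal V_n=\sum_{j<J}\mathcal V_m\circ\sigma^{j(m+3g)}+o(a_n^2)\qquad\text{in }L^1(\mu).
\]
By Lemma \ref{variance}, the mean of this sum is $(c_d\,u\cdot\Sigma u+o(1))a_n^2$. The function $\mathcal V_m$ changes by at most $Cm^2\theta^g$ when coordinates outside $[-g,m+g)$ are modified. By (G2), the covariances between distinct terms are thus $o(1)$. By Lemma \ref{cumul}, the variance of the sum is at most $CJa_m^4+o(1)\le Ca_n^4/J+o(1)$. We conclude by letting $n\to\infty$ and then $J\to\infty$.

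\emph{Case $d=1$.} Let $\chi$ be an even Lipschitz probability density supported in $[-1,1]$, and write $\chi_\eta(t):=\chi(t/\eta)/\eta$. Fix $\varepsilon>0$ and set
\[
\eta:=\varepsilon\sqrt n,\qquad H_\eta:=\int\chi_\eta(s)\,\bH\circ G_s\,ds .
\]
Define $\mathcal U_n^\varepsilon$ and $v_n^\varepsilon$ like $\mathcal U_n$ and $v_n$, with $H_\eta$ in place of $\tH$.

Since $\mathfrak g$ is bounded and Lipschitz, \eqref{corr} shows that the correlation of $\tH-H_\eta$ at lag $l\ge1$ is $o(l^{-1/2})+O(\eta^{1/2}l^{-3/4})$, uniformly in $\eta$. Summing over $l$ gives
\[
\limsup_{n\to\infty}\big\|\sqrt{v_n}-\sqrt{v_n^\varepsilon}\big\|_{L^2(\mu)}^2\le\limsup_{n\to\infty}\|\mathcal U_n-\mathcal U_n^\varepsilon\|_{L^2(\zeta)}^2\le C\sqrt\varepsilon .
\]
By \eqref{MEM}, $\nu(H_\eta\circ G_s\otimes H_\eta\circ G_{s'})=(\chi_\eta*\chi_\eta)(s-s')\,\Sigma+O(\eta^{-2})$. Hence
\[
v_n^\varepsilon=\frac1{n^2}\sum_{l,l'<n_k}u(l)\cdot\Sigma u(l')\ (\chi_\varepsilon*\chi_\varepsilon)\Big(\frac{\tau_l-\tau_{l'}}{\sqrt n}\Big)+O(\varepsilon^{-2}n^{-1/2}).
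\]
By the invariance principle, $v_n^\varepsilon$ converges in distribution to $\int(\ell*\chi_\varepsilon)\cdot\Sigma(\ell*\chi_\varepsilon)$. This tends to $\int\ell\cdot\Sigma\ell$ almost surely as $\varepsilon\to0$, which completes the proof.
\end{proof}
\end{appendix}

\end{document}
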